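\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{\indent\sc Theorem}
\newtheorem{corollary}{\indent\sc Corollary}
\newtheorem{lemma}{\indent\sc Lemma}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{Sharp Moment Conditions for Least Squares Estimation\\ over Convex Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How many moments must the errors have for a nonparametric least
squares estimator to converge at its Gaussian rate? For a general
class with entropy exponent $\alpha\in(0,2)$, Han and Wellner found
the threshold $1+2/\alpha$, which diverges as $\alpha\to0$. The
answer for convex classes has been open. We determine it, together
with the exact worst-case rate exponent below the threshold. For
$\alpha<1$, the threshold is $1+2/(2-\alpha)$ under bracketing
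entropy and $1+2/(2-\alpha^2)$ under uniform entropy. The latter
becomes $2+\alpha$ when only the variance is controlled conditionally
on the covariate. Hence any moment of order above three suffices for
every $\alpha$, and three cannot be lowered. The proof combines an
$L_p$ multiplier inequality with a new bound on the local complexity
of a convex class at small sample sizes. We also find the exact
threshold for total variation regression, and show that bounded
convex regression needs only a bounded conditional variance in every
dimension.
\end{abstract}

\section{Introduction}

Least squares is the most common way to fit a nonparametric
regression model. If the model has entropy of order
$\epsilon^{-\alpha}$ with $\alpha<2$ and the errors have light tails,
the least squares estimator (LSE) converges at the rate
$n^{-1/(2+\alpha)}$; see \cite{vdg90,bm93}. Han and Wellner
\cite{hw19} asked when this rate survives heavy tails. For errors
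independent of the covariates, they showed that essentially
$1+2/\alpha$ moments are sufficient, and that this many are needed
for some classes. Their examples are not convex, whereas most models
in use are, e.g., smoothness balls, total variation balls and shape
constraints. Fewer moments are known to suffice under additional
assumptions, such as equivalence of moments on the class \cite{m16},
or a bound on its local envelope \cite{cs98,hw18,kp22}. The most
general results of the latter type are those of Kuchibhotla and Patra
\cite{kp22}. They require $13/5$ moments for functions whose
derivative has bounded variation, and three moments, with a
logarithmic loss, for univariate convex regression. To our knowledge,
it was not known whether any fixed number of moments suffices for all
convex classes, nor what is actually needed in these two examples.

We settle these questions by a method that Cheng \cite{c15} used for
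a different purpose, the moment consistency of the exchangeably
weighted bootstrap. He orders the weights and sums by parts, so that
the weighted process becomes a mixture of unweighted processes on
subsamples. He then inserts the resulting $L_p$ bound into a shelling
argument. The $L_1$ form of this device is older
\cite[Chapter 10]{lt91}, \cite{wz96}, and it was brought to least
squares in \cite{hw19}. With the errors in the role of the weights,
large errors correspond to very small subsamples. On those, the usual
local maximal inequalities gain nothing from localization. Our main
new step shows that convexity restores the gain, because the
maximizers on many small samples can be averaged into a single
function on a large one. This gives three moment thresholds, one for
each of three standard sets of assumptions, and we prove that each is
sharp. No condition on the local envelope is needed. For
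$\alpha\geq1$ the threshold of \cite{hw19} turns out to be the right
one for convex classes too. Total variation regression attains our
worst case. Convex regression does better, which we prove by a
separate covering argument.

\section{Preliminary}

\subsection{Least Squares Estimation}

Let $(X_i,\xi_i)$, $i\leq n$, be independent copies of $(X,\xi)$,
where $X$ has law $P$ and $E(\xi|X)=0$. We observe $X_i$ and
$Y_i=f_0(X_i)+\xi_i$ for some $f_0\in\F$, and
\[
\widehat f\in\arg\min_{f\in\F}\sum_{i=1}^n(Y_i-f(X_i))^2 .
\]
Write $\|\cdot\|_Q$ for the $L_2(Q)$-norm and
$\|\cdot\|=\|\cdot\|_P$. Covering and bracketing numbers are denoted
by $N$ and $N_{[]}$. We assume that $\widehat f$ is measurable and
that all suprema can be taken over countable subclasses. For fixed
$A>0$ and $\alpha\in(0,2)$, we use Condition M1 together with one of
M2 and M3.
\begin{enumerate}
\item[M1.] $\F$ is convex, and $|f|\leq1$ for all $f\in\F$.
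\item[M2.] $\log N_{[]}(\epsilon,\F,L_2(P))\leq A\epsilon^{-\alpha}$
for all $\epsilon>0$.
\item[M3.] $\log N(\epsilon,\F,L_2(Q))\leq A\epsilon^{-\alpha}$ for
all $\epsilon>0$ and all finitely supported probability measures $Q$.
\end{enumerate}
An entropy bound in the supremum norm implies both M2 and M3.

\subsection{Heavy-Tailed Errors}

The errors may depend on the covariate. For some $q>2$ and
$\sigma>0$, we assume one of the following.
\begin{enumerate}
\item[E1.] $\Pr(|\xi|>u\,|\,X)\leq(\sigma/u)^q$ for all $u>0$.
\item[E2.] $E(\xi^2|X)\leq\sigma^2$, and
$\Pr(|\xi|>u)\leq(\sigma/u)^q$ for all $u>0$.
\end{enumerate}
Condition E1 covers independent errors with a finite $q$-th moment,
as in \cite{hw19}. Condition E2 covers the error model of
\cite{kp22}. The next two laws will turn out to be the worst ones.

{\it Example 1. Pareto Errors}

Let $\xi$ be symmetric and independent of $X$, with
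$\Pr(|\xi|>u)=u^{-q}$ for $u\geq1$. Then E1 holds.

{\it Example 2. Localized Outliers}

Let $X$ be uniform on $[0,1]$. Given $X=x$, let $\xi$ be symmetric,
with $|\xi|=x^{-1/(q-2)}$ with probability $x^{2/(q-2)}$ and $\xi=0$
otherwise. Then $E(\xi^2|X)=1$ and $\Pr(|\xi|>u)=(1-2/q)u^{-q}$ for
$u\geq1$, so E2 holds.

\section{Main Result: Exact Moment Thresholds}

We consider the three settings in Table~\ref{tab}. The table assigns
to each a threshold $q^*$ and an exponent $e(q)$, using the notation
\[
s=\frac{2(1-\alpha)_+}{2-\alpha}.
\]
We write $q_1,q_2,q_3$ for the values of $q^*$ in Settings I, II,
III. In every case $e(q)$ is increasing and $e(q^*)=1/(2+\alpha)$.
The symbol $\lesssim$ hides constants that depend only on $A$,
$\alpha$, $q$, $\sigma$ and the order of the moment being bounded,
and $\asymp$ stands for a two-sided bound.

\begin{table}[ht]
\centering
\caption{Moment thresholds and rate exponents under Condition M1}
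\label{tab}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l|l|l|c|c}
\hline\hline
 & Setting & Conditions & $q^*$ & $e(q)$\\ \hline
$\alpha<1$ & I & M2, E1 & $1+2/(2-\alpha)$ & $(q-1)/(2q-2s)$\\
 & II & M3, E1 & $1+2/(2-\alpha^2)$ & $(1-1/q)(1-\alpha/2)$\\
 & III & M3, E2 & $2+\alpha$ & $1/2-\alpha/(2q)$\\ \hline
$\alpha\geq1$ & I -- III & as above & $1+2/\alpha$ & $1/2-1/(2q)$\\
\hline\hline
\end{tabular}
\end{table}

The class $\G=(\F-\F)/2$ is symmetric, convex and bounded by $1$. It
inherits M2 or M3 with $2A$ in place of $A$. Put
$\G_Q(\delta)=\{g\in\G:\|g\|_Q\leq\delta\}$ and
\[
\psi_Q(k,\delta)=E\sup_{g\in\G_Q(\delta)}
\Big|\sum_{i=1}^k\e_ig(X_i)\Big| ,
\]
where the $X_i$ are here drawn from $Q$ and the $\e_i$ are
independent random signs. The following lemma is where convexity
enters.

\begin{lemma}\label{key}
Assume M1, and let $\varphi_i(x)=x^{1/2}\wedge x^{1/q_i}$. For all
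integers $k\geq1$ and all $\delta>0$,
\begin{align}
\psi_P(k,\delta)&\lesssim\sqrt k\,\delta^{1-\alpha/2}
+\varphi_1(k\delta^{2s})&&\text{under M2},\label{key1}\\
\psi_Q(k,\delta)&\lesssim\sqrt k\,\delta^{1-\alpha/2}
+\delta^s\varphi_2(k)&&\text{under M3, for every }Q.\label{key2}
\end{align}
\end{lemma}

In the usual bound, which does not use convexity, the second term is
$k^{\alpha/(2+\alpha)}$. It does not decrease with $\delta$.

\begin{theorem}\label{upper}
In each of Settings I -- III, let $q>2$ with $q\neq q^*$, and put
$\delta_n=n^{-1/(2+\alpha)}\vee n^{-e(q)}$. Then, for all $n$ and all
$0<r<2+\alpha$,
\[
\sup_{f_0\in\F}E\|\widehat f-f_0\|^r\lesssim\delta_n^r .
\]
\end{theorem}

The term $n^{-1/(2+\alpha)}$ cannot be improved, since it is the
minimax rate over a H\"older ball of smoothness $1/\alpha$ on $[0,1]$
with Gaussian errors \cite{s82}. The next theorem shows that the
other term is also exact.

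\begin{theorem}\label{lower}
Let $\alpha<1$, fix one of Settings I -- III, and let $2<q<q^*$. Let
$X$ be uniform on $[0,1]$, with the errors of Example 1 in Settings I
and II and those of Example 2 in Setting III. There are a class $\F$
satisfying the conditions of the setting and a constant $c>0$,
neither depending on $n$, such that for $f_0=0$ every LSE satisfies
\[
\liminf_{n\to\infty}\Pr\big(\|\widehat f-f_0\|\geq cn^{-e(q)}\big)>0 .
\]
In Settings II and III, the entropy bound holds even in the supremum
norm.
\end{theorem}

Theorem~\ref{lower} also gives the sharpness of the last row of the
table. Indeed, a class with exponent $\alpha'<1$ satisfies the
entropy condition for every $\alpha\geq1$. As $\alpha'\uparrow1$, its
threshold tends to $3$ and its exponent $e(q)$ tends to $1/2-1/(2q)$.
Since $q^*\leq3$, with equality only at $\alpha=1$, we obtain the
following conclusion.

\begin{corollary}\label{three}
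In each of Settings I -- III,
$E\|\widehat f-f_0\|^2\lesssim n^{-2/(2+\alpha)}$ whenever $q>3$, and
also for $q=3$ if $\alpha\neq1$. For every $q\in(2,3)$ this bound
fails for some $\alpha$ and some convex class.
\end{corollary}

Two cases are left aside. At $q=q^*$, Theorem~\ref{upper} gives every
exponent below $1/(2+\alpha)$, and we do not decide whether that
exponent itself is attained. We also make no claim about the
combination of M2 with E2.

\section{Total Variation Regression and Convex Regression}

For an integer $\ell\geq2$, let $\mathcal V_\ell$ consist of the
functions on $[0,1]$ that are bounded by $1$ and whose $(\ell-1)$-th
weak derivative has total variation at most $1$. This is the model
behind locally adaptive regression splines \cite{mv97} and trend
filtering \cite{t14}. It is convex, and its entropy in the supremum
norm has exponent $\alpha=1/\ell$ \cite{bs67}. It attains the worst
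case of Setting II.

\begin{corollary}\label{tv}
Let $\F=\mathcal V_\ell$ and $q^*=2+1/(2\ell^2-1)$. If E1 holds with
$q>q^*$, then $E\|\widehat f-f_0\|^2\lesssim n^{-2\ell/(2\ell+1)}$.
If $2<q<q^*$, $X$ is uniform, $f_0=0$ and the errors are those of
Example 1, then for large $n$
\[
E\|\widehat f-f_0\|^2\asymp n^{-(1-1/q)(2-1/\ell)} .
\]
\end{corollary}

For $\ell=2$ the threshold is $15/7$. The sufficient numbers of
moments given by \cite{hw19} and \cite{kp22} are $5$ and $13/5$,
respectively.

Next let $\mathcal C_d$ be the class of convex functions from
$[0,1]^d$ to $[-1,1]$, whose bracketing exponent is $d/2$. For $d=1$,
the Gaussian rate was known up to logarithmic factors under three
conditional moments \cite{kp22}, and for independent errors with
$\int_0^\infty\sqrt{\Pr(|\xi|>u)}\,du<\infty$ \cite{hw18}. For
$d=2,3$, the general theorem of \cite{hw19} asks for independent
errors with $1+4/d$ moments. In fact, a bounded conditional variance
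is enough.

\begin{theorem}\label{convex}
Let $\F=\mathcal C_d$. Suppose that $X$ has a density on $[0,1]^d$
bounded away from zero and infinity, and that
$E(\xi^2|X)\leq\sigma^2$. Then, for $n\geq2$,
\[
\sup_{f_0\in\mathcal C_d}E\|\widehat f-f_0\|^2\leq C
\begin{cases}
n^{-4/(d+4)},&d\leq3,\\
n^{-1/2}\log n,&d=4,\\
n^{-2/d},&d\geq5,
\end{cases}
\]
where $C$ depends only on $d$, $\sigma$ and the bounds on the
density.
\end{theorem}

For $d\leq3$ this is the minimax rate under Gaussian errors, and for
$d=4$ it is within a logarithmic factor of that rate \cite{hw16}. For
$d\geq5$ it is, up to logarithmic factors, the worst-case risk of the
LSE under Gaussian errors \cite{kggs24}. The classes $\mathcal V_2$
and $\mathcal C_1$ have the same exponent $\alpha=1/2$, so the
entropy determines the worst case but not the behavior of each
individual class.

\section*{Appendix}
\setcounter{subsection}{0}
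\renewcommand{\thesubsection}{A.\arabic{subsection}}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

For a random variable $Z$, we write $\|Z\|_{L_p}=(E|Z|^p)^{1/p}$. We
use the symmetrization, contraction, L\'evy, Hoffmann-J{\o}rgensen
and Dudley inequalities in their standard forms; see
\cite{lt91,vw96}. Note that $s\leq1-\alpha/2$ and that
\begin{equation}\label{iden}
\frac1{q_2}=\frac s2+\frac{1-s}{q_3}.
\end{equation}

\subsection{Proof of Theorem~\ref{upper}}\label{pfupper}

Let $\bar q=q\wedge q^*$. In Settings I, II and III, let $(a,b)$
equal
\[
(1/\bar q,\;2s/\bar q),\qquad(1/\bar q,\;s),\qquad
(s/2+(1-s)/\bar q,\;s),
\]
respectively. We first show that, for $1\leq p<2$,
\begin{equation}\label{mod}
\Big\|\sup_{g\in\G_P(\delta)}\Big|\sum_{i=1}^n\xi_ig(X_i)\Big|
\Big\|_{L_p}\lesssim\Phi(\delta):=\sqrt n\,\delta^{1-\alpha/2}
+n^a\delta^b .
\end{equation}
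By homogeneity we may take $\sigma=1$. We apply the multiplier
inequality (\ref{mult}). Each term on the right of (\ref{key1}) and
(\ref{key2}) has a square that is concave in $k$. We may therefore
take $\Psi_u$ to be a constant times the square root of the sum of
these two squares.

In Settings I and II, take $\pi_u\equiv1\wedge u^{-q}$, so that
$Q_u=P$. The first term of Lemma~\ref{key} contributes a constant
times $\sqrt n\,\delta^{1-\alpha/2}$, because $q>2$. For the second
term, we use
\[
\int_0^\infty\varphi_i\big(z(1\wedge u^{-q})\big)\,du
\lesssim z^{1/(q\wedge q_i)},\qquad z>0 .
\]
For $q>q_i$ this follows from $\varphi_i(x)\leq x^{1/q_i}$. For
$2<q<q_i$ the integral is at most
$z^{1/q}\int_0^\infty\varphi_i(v^{-q})\,dv$, which is finite. Taking
$z=n\delta^{2s}$ in Setting I and $z=n$ in Setting II gives
(\ref{mod}).

In Setting III, take $\pi_u\equiv1$ for $u\leq1$. By (\ref{iden}),
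this range contributes $\lesssim\Phi(\delta)$. For $u>1$, take
$\pi_u(x)=\Pr(|\xi|>u\,|\,X=x)$. Then $\pi_u\leq u^{-2}$ and
$\bar\pi_u\leq u^{-q}$, and hence
$\G_P(\delta)\subset\G_{Q_u}(\delta/(u\sqrt{\bar\pi_u}))$. With this
radius and $k=n\bar\pi_u$, the right side of (\ref{key2}) increases
with $\bar\pi_u$, since $1/q_2>s/2$. The integrand in (\ref{mult}) is
thus at most a constant times
\[
\sqrt n\,\delta^{1-\alpha/2}u^{-1-\alpha(q-2)/4}
+\delta^su^{s(q-2)/2}\varphi_2(nu^{-q}).
\]
The first term is integrable over $u>1$. By (\ref{iden}),
\[
s(q-2)/2-q/q_2=-1+(1-s)(1-q/q_3).
\]
If $q>q_3$, the second term therefore has integral
$\lesssim\delta^sn^{1/q_2}=\delta^sn^a$. If $q<q_3$, the substitution
$u=n^{1/q}v$ bounds its integral by
$\delta^sn^a\int_0^\infty v^{s(q-2)/2}\varphi_2(v^{-q})\,dv$. This
converges at zero by the last display, and at infinity because
$s(q-2)/2-q/2<-1$. We have proved (\ref{mod}).

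Now put $\widehat g=(\widehat f-f_0)/2\in\G$. By the definition of
the LSE, $\sum_i\widehat g(X_i)^2\leq\sum_i\xi_i\widehat g(X_i)$. On
the event $\|\widehat g\|\leq\delta$, it follows that
\[
n\|\widehat g\|^2\leq
\sup_{g\in\G_P(\delta)}\Big|\sum_i\xi_ig(X_i)\Big|
+\sup_{g\in\G_P(\delta)}\Big|\sum_i\big(g(X_i)^2-\|g\|^2\big)\Big| .
\]
The last supremum also has $L_p$-norm $\lesssim\Phi(\delta)$, by
symmetrization, contraction and (\ref{mod}) with random signs as
errors. Since $(1-a)/(2-b)=e(\bar q)$ and $b\leq1-\alpha/2$, we have
$\Phi(2^j\delta_n)\leq2\cdot2^{j(1-\alpha/2)}n\delta_n^2$ for
$j\geq0$. Markov's inequality on each shell gives
\[
\Pr\big(2^{j-1}\delta_n<\|\widehat g\|\leq2^j\delta_n\big)
\lesssim2^{-jp(1+\alpha/2)} .
\]
Choose $p<2$ with $p(1+\alpha/2)>r$, multiply by $(2^j\delta_n)^r$
and sum over $j\geq1$. $\Box$

\subsection{An $L_p$ Multiplier Inequality for Dependent Errors}

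Suppose that $\Pr(|\xi|>u\,|\,X=x)\leq\pi_u(x)\leq1$. Put
$\bar\pi_u=\int\pi_u\,dP$ and $dQ_u=\pi_u\,dP/\bar\pi_u$, ignoring
the values of $u$ with $\bar\pi_u=0$. For a class $\mathcal A$, let
$Z_{u,k}=\sup_{g\in\mathcal A}|\sum_{i\leq k}\e_ig(X_i')|$, where the
$X_i'$ are drawn from $Q_u$. Assume that $EZ_{u,k}\leq\Psi_u(k)$ for
all $k\geq1$, where $\Psi_u^2$ is concave on $[0,\infty)$ and
$\Psi_u(0)=0$. Then, for $1\leq p<2$,
\begin{equation}\label{mult}
\Big\|\sup_{g\in\mathcal A}\Big|\sum_{i=1}^n\xi_ig(X_i)\Big|
\Big\|_{L_p}\leq C_p\int_0^\infty\Psi_u(n\bar\pi_u)\,du .
\end{equation}

{\it Proof:} This is a variant of the inequalities in \cite{c15} and
\cite{hw19}. Symmetrization replaces $\xi_i$ by $\e_i|\xi_i|$ at the
cost of a factor $2$. Ordering the $|\xi_i|$ and summing by parts
amounts to the identity
\[
\sum_i\e_i|\xi_i|g(X_i)
=\int_0^\infty\sum_{i:\,|\xi_i|>u}\e_ig(X_i)\,du .
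\]
By Minkowski's inequality it suffices to treat each $u$ separately.
Enlarge the index set at random, independently of the signs, so that
it contains $i$ with conditional probability $\pi_u(X_i)$. By
Jensen's inequality over the added signs, this does not decrease the
$L_p$-norm of the supremum. The enlarged supremum has the law of
$Z_{u,N}$, where $N$ is an independent Binomial$(n,\bar\pi_u)$
variable.

For an integer $m\geq1$, concavity gives
$EZ_{u,mk}\leq\sqrt m\,\Psi_u(k)$. By L\'evy's and Markov's
inequalities, the largest of $m$ independent copies of $Z_{u,k}$
exceeds $4\sqrt m\,\Psi_u(k)$ with probability at most $1/2$. Hence
$\Pr(Z_{u,k}>4\sqrt m\,\Psi_u(k))\leq1/m$, and so
$\|Z_{u,k}\|_{L_p}\lesssim\Psi_u(k)$ for $p<2$. Finally,
$\|Z_{u,N}\|_{L_p}\lesssim\|\Psi_u(N)\|_{L_2}\leq\Psi_u(n\bar\pi_u)$
by Jensen's inequality. $\Box$

\subsection{An Averaging Inequality}

In this subsection and the next, $Q=P$ under M2, and $Q$ is arbitrary
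under M3. Let $T$ be the odd function with
$T'(x)=1\wedge(2-|x|)_+$, and put $T_t(x)=tT(x/t)$. Then $T_t$ is
nondecreasing and $1$-Lipschitz, and $T_t(x)=x$ for $|x|\leq t$.
Moreover, $|T_t|\leq2t$ and $T_t'$ is $(1/t)$-Lipschitz. For a sample
from $Q$, define
\[
Z(k,\delta,t)=\sup_{g\in\G_Q(\delta)}\sum_{i=1}^k\e_iT_t(g(X_i)).
\]
By the symmetry of $\G$, this is also the supremum of the absolute
values. We claim that, for $\alpha<1$, $\delta\leq1$ and $t>0$,
\begin{equation}\label{avg}
EZ(k,\delta,t)\lesssim\sqrt k\,\delta^{1-\alpha/2}
+(k\delta^{2s})^\beta\,t^{1-2\beta},\qquad
\beta=\frac1{q_1}=\frac{2-\alpha}{4-\alpha}.
\end{equation}

{\it Proof:} We start from the usual local maximal inequality, valid
for all $\alpha<2$ and $\delta\leq1$:
\begin{equation}\label{usual}
\|Z(k,\delta,t)\|_{L_2}\lesssim\sqrt k\,\delta^{1-\alpha/2}
+t\delta^{-\alpha}.
\end{equation}
By the Hoffmann-J{\o}rgensen inequality it is enough to bound the
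mean $\mu=EZ(k,\delta,t)$. Composition with $T_t$ preserves both
entropy bounds. Under M2, (\ref{usual}) follows by desymmetrization
from Lemma 3.4.2 of \cite{vw96}. That lemma bounds the expected
supremum of the centered sums by a constant times
$\sqrt kJ+tJ^2/\delta^2$, where $J\lesssim\delta^{1-\alpha/2}$ is the
bracketing integral. Under M3, contraction shows that the squared
empirical radius has mean $\lesssim\delta^2+t\mu/k$. Dudley's
inequality then gives
$\mu\lesssim\sqrt k(\delta^2+t\mu/k)^{(2-\alpha)/4}$, whence
\[
\mu\lesssim\sqrt k\,\delta^{1-\alpha/2}
+k^{\alpha/(2+\alpha)}t^{(2-\alpha)/(2+\alpha)} .
\]
The last term is a weighted geometric mean of the two terms in
(\ref{usual}), which proves that bound.

We now use convexity, by an averaging in the spirit of Maurey's
empirical method \cite{p81}. It suffices to prove (\ref{avg}) for the
maximum $Z_0$ over a finite symmetric subset of $\G_Q(\delta)$. Take
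$m$ independent blocks $(X_{ji},\e_{ji})_{i\leq k}$. In block $j$,
choose $g_j$ uniformly among the maximizers. Reversing the signs of a
block negates its maximizers, so the $g_j$ are independent and
symmetric. Consequently
\[
\bar g=\frac1m\sum_{j=1}^mg_j\in\G,\qquad
E\|\bar g\|_Q^2\leq\delta^2/m=:\rho^2 .
\]
With $R_{ji}=\sum_{l\neq j}g_l(X_{ji})$, consider
\[
S=\sum_{j,i}\e_{ji}T_{t/m}(\bar g(X_{ji}))
=\frac1m\sum_{j,i}\e_{ji}T_t\big(g_j(X_{ji})+R_{ji}\big).
\]
Given block $j$ and $g_j$, the variable $R_{ji}$ has mean zero. Also
$ER_{ji}^2\leq m\delta^2$, because $X_{ji}$ is independent of the
other blocks. The linear term in the Taylor expansion of $T_t$ thus
has mean zero, and
\[
ES\geq EZ_0-\frac{km\delta^2}{2t}.
\]
For an upper bound, split according to the dyadic shell containing
$\|\bar g\|_Q$. The Cauchy--Schwarz and Chebyshev inequalities,
followed by (\ref{usual}), give
\[
ES\lesssim\sum_{l\geq0}2^{-l}
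\big\|Z(mk,(2^l\rho)\wedge1,t/m)\big\|_{L_2}
\lesssim\sqrt{mk}\,\rho^{1-\alpha/2}+\frac tm\rho^{-\alpha}.
\]
Combining the two bounds, we obtain for every integer $m\geq1$
\[
EZ_0\lesssim\sqrt k\,\delta^{1-\alpha/2}m^{\alpha/4}
+t\delta^{-\alpha}m^{\alpha/2-1}+k\delta^2m/t .
\]
At $m_0=\{t^2/(k\delta^{2+\alpha})\}^{2/(4-\alpha)}$, each of the
three terms equals $(k\delta^{2s})^\beta t^{1-2\beta}$. If
$m_0\geq1$, take $m=\lceil m_0\rceil$. If $m_0<1$, then
$t\delta^{-\alpha}<\sqrt k\,\delta^{1-\alpha/2}$, and (\ref{avg})
follows directly from (\ref{usual}). $\Box$

\subsection{Proof of Lemma~\ref{key}}

Since $\G$ is bounded by $1$, we may assume $\delta\leq1$, and
$\psi_Q(k,\delta)=EZ(k,\delta,1)$. If $\alpha\geq1$, apply
(\ref{usual}) at the radius $\delta\vee k^{-1/(2+\alpha)}$. This gives
$\psi_Q(k,\delta)\lesssim\sqrt k\,\delta^{1-\alpha/2}
+k^{\alpha/(2+\alpha)}$, as required.

Let $\alpha<1$, and let $G(x)=\sup_{g\in\G_Q(\delta)}|g(x)|$ be the
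local envelope. We first show that
\begin{equation}\label{env1}
Q(G>t)\lesssim\delta^{2s}/t^2,\qquad t>0 .
\end{equation}
Fix a small $c>0$ and put $k=\lfloor c^2t^2\delta^{-2s}\rfloor$. If
$k=0$ there is nothing to prove. Otherwise we use the fact that
$E|\sum_i\e_ia_i|\geq\max_i|a_i|$ for real $a_i$. Together with
(\ref{avg}) and $\delta^{1-\alpha/2}\leq\delta^s$, it yields
\[
t\Pr\Big(\max_{i\leq k}G(X_i)>t\Big)\leq EZ(k,\delta,t)
\lesssim(c+c^{2\beta})\,t .
\]
For small $c$ this probability is at most $1/2$. Hence
$Q(G>t)\leq1/k$, which is (\ref{env1}).

Since $|g-T_t(g)|\leq G1\{G>t\}$, we have for all $k$ and $t$
\begin{equation}\label{split}
\psi_Q(k,\delta)\lesssim\sqrt k\,\delta^{1-\alpha/2}
+(k\delta^{2s})^\beta t^{1-2\beta}+k\int_{\{G>t\}}G\,dQ .
\end{equation}
For $t=1$, the last two terms add up to $(k\delta^{2s})^{1/q_1}$. For
$t=(k\delta^{2s})^{1/2}$, they are $\lesssim(k\delta^{2s})^{1/2}$ by
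(\ref{env1}). This proves (\ref{key1}).

Under M3, the bound (\ref{env1}) holds for every law, and this lets
us improve it. Suppose that $w=Q(G>t)>0$, so that $t<1$, and let $Q'$
be $Q$ conditioned on $\{G>t\}$. Then
$\G_Q(\delta)\subset\G_{Q'}(\delta/\sqrt w)$, so the envelope of the
latter class exceeds $t$ with $Q'$-probability one. By (\ref{env1}),
$t^2\lesssim(\delta^2/w)^s$; this is trivially true if
$\delta^2>w$. Hence $Q(G>t)\lesssim\delta^2t^{-2/s}$, and the last
term of (\ref{split}) is $\lesssim k\delta^2t^{1-2/s}$. Take
$t=\delta^sk^x$ with $x=2(1-\alpha)/(4-\alpha^2)$. Since
$2/s-1=1/(1-\alpha)$ and
\[
\beta+(1-2\beta)x=1-\frac x{1-\alpha}
=\frac{2-\alpha^2}{4-\alpha^2}=\frac1{q_2},
\]
the last two terms of (\ref{split}) are both
$\lesssim\delta^sk^{1/q_2}$. This proves (\ref{key2}). $\Box$

\subsection{Proof of Theorem~\ref{lower} and Corollary~\ref{tv}}

Put $\kappa=1/\alpha-1>0$. In Settings I, II and III, let $(h_j,a_j)$
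equal
\[
(1,\;2^{-2\kappa j}),\qquad(2^{-\kappa j},\;1),\qquad
(2^{-\kappa j},\;2^{-(q-2)j/\alpha}),
\]
respectively. Divide $[0,a_j)$ into $2^j$ equal intervals $I_{jl}$,
and define
\[
\F=\Big\{\sum_{j\geq1}\sum_{l=1}^{2^j}c_{jl}h_j1_{I_{jl}}:\
\sum_{j,l}|c_{jl}|\leq1\Big\}.
\]
This class is symmetric and satisfies M1, so $\G=\F$.

{\it Entropy.} Fix $J\geq1$ and put
$R_j=2^{j-(j-J)/\alpha+\kappa|j-J|/2}$. Round each $c_{jl}$ toward
zero to a multiple of $1/R_j$. The resulting error is pointwise at
most $\sum_jR_j^{-1}h_j1_{[0,a_j)}$. Measured in $L_2(P)$ in
Setting I, and in the supremum norm otherwise, this function has norm
at most
\[
\sum_j2^{-\kappa j}/R_j=2^{-J/\alpha}\sum_j2^{-\kappa|j-J|/2}
\lesssim2^{-J/\alpha}.
\]
There are at most $\binom{2^{j+1}+\lfloor R_j\rfloor}{2^{j+1}}$
rounded vectors at level $j$. The logarithm of this number is
$\lesssim2^j(1+J-j)$ for $j\leq J$, and
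$\lesssim2^{J-\kappa(j-J)/2}(1+j-J)$ for $j>J$. The sum over $j$ is
$\lesssim2^J$, which gives the required entropy bound.

{\it The gain from one outlier.} Let $\nu_j=na_j2^{-j}$. Let
$u_j=(na_j)^{1/q}$ in Settings I and II, and $u_j=n^{1/q}$ in Setting
III. Choose the smallest $j$ with $7h_j\nu_j\leq u_j$. Then
$h_j\nu_j\asymp u_j$ and $\nu_j\to\infty$. We have
\begin{equation}\label{gain}
h_ju_j\asymp n\delta_n^2,\qquad\delta_n=n^{-e(q)} .
\end{equation}
In Setting I, this holds because $\rho^2=\nu_j/n$ satisfies
$a_j=\rho^{2s}$, so that $n\rho^2\asymp(n\rho^{2s})^{1/q}$. In
Settings II and III, it follows from $2^j\asymp n^{\alpha(1-1/q)}$
and $2^j\asymp n^{\alpha/q}$, respectively.

Call observation $i$ an outlier if $X_i<a_j$ and $|\xi_i|\geq u_j$.
In each setting, this event has probability of order $1/n$ and at
most $1/n$. So, with probability bounded away from zero, there is
exactly one outlier. Let $I$ be the interval $I_{jl}$ containing it,
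and let $3I$ be the concentric interval of triple length.
Conditionally, the number of other observations in $3I$ has mean at
most $3\nu_j$. Thus, with conditional probability at least $1/2$, the
interval $3I$ contains at most $7\nu_j$ observations in all.

These events do not involve the signs of the errors. Let
$g=h_j1_I$. By the symmetry of the errors,
$|\sum_i\xi_ig(X_i)|\geq h_ju_j$ with conditional probability at
least $1/2$. Comparing $\widehat f$ with $g$ and $-g$, we conclude
that, with probability at least some $c_1>0$,
\[
2\sum_i\xi_i\widehat f(X_i)-\sum_i\widehat f(X_i)^2
\geq2h_ju_j-7h_j^2\nu_j\geq h_ju_j .
\]
On the other hand, $\Phi(c\delta_n)\leq2c^bn\delta_n^2$ for $c\leq1$,
and $b>0$. By (\ref{mod}), (\ref{gain}) and Markov's inequality,
\[
\Pr\Big(2\sup_{f\in\F:\,\|f\|\leq c\delta_n}\sum_i\xi_if(X_i)
\geq h_ju_j\Big)\lesssim c^b .
\]
For small $c$ this is below $c_1/2$, which proves
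Theorem~\ref{lower}.

The upper bounds in Corollary~\ref{tv} are Setting II of
Theorem~\ref{upper} with $\alpha=1/\ell$. For the lower bound, note
that the argument above only needs a function $g\in\F$ with
$h_j1_I\leq g\leq h_j1_{3I}$. A rescaled smooth bump of this kind
belongs to $\mathcal V_\ell$ if $h_j=c_\ell2^{-(\ell-1)j}$ with
$c_\ell$ small. This is the height used in Setting II, up to a
constant. $\Box$

\subsection{Proof of Theorem~\ref{convex}}

From now on, constants may depend on $d$, $\sigma$ and the bounds on
the density, and $|K|$ is the volume of $K$. We use two facts about a
symmetric convex body $K\subset\mathbb R^d$. By John's theorem, their
constants depend only on $d$.
\begin{enumerate}
\item[(i)] If $g$ is convex on $K$, then
$|K|\sup_{K/2}g^2\lesssim\int_Kg^2$; see \cite[Section 6.3]{eg92}.
\item[(ii)] The convex functions bounded by $1$ on $K/2$, restricted
to $K/4$, have entropy $\lesssim\epsilon^{-d/2}$ in the supremum
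norm; see \cite{b76}.
\end{enumerate}
Let $Z_D=\sup_g|\sum_i\xi_ig(X_i)1_D(X_i)|$, where $g$ ranges over a
class that is bounded by $1$ and has the entropy in (ii) on $D$.
Symmetrization and Dudley's inequality, applied conditionally on the
data, give
\begin{align}
EZ_D^2&\lesssim n|D|&&\text{for }d\leq3,\label{loc1}\\
EZ_D&\lesssim\eta n|D|+\sqrt{n|D|}
\Big(1+\int_\eta^1\epsilon^{-d/4}d\epsilon\Big)
&&\text{for all }d\text{ and }0<\eta<1.\label{loc2}
\end{align}

Cut $(0,1)$ into the intervals $[2^{-i-1},2^{-i}]$, $i\geq1$, and
their reflections about $1/2$. Let $\mathcal B$ be the family of
$d$-fold products of these intervals. For $B\in\mathcal B$, the
concentric box $3B$ lies in $[0,1]^d$, so the restriction of
$\mathcal C_d$ to $B$ has the entropy in (ii). The boxes $2B$ have
bounded overlap, and $\sum_B|B|^\gamma<\infty$ for every $\gamma>0$.

For $d\geq4$, sum (\ref{loc2}) over $\mathcal B$ with
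$\eta=n^{-2/d}$. This bounds
$n^{-1}E\sup_{f\in\mathcal C_d}|\sum_i\xi_if(X_i)|$ by the stated
rate. The same bound holds for random signs, and so the basic
inequality in Appendix~\ref{pfupper} gives the result without any
localization.

For $d\leq3$, the shelling argument of Appendix~\ref{pfupper}, with
$p=2$, reduces the theorem to
\begin{equation}\label{cmod}
\Big\|\sup_{f\in\mathcal C_d:\,\|f-f_0\|\leq\delta}
\Big|\sum_i\xi_i(f-f_0)(X_i)\Big|\Big\|_{L_2}
\lesssim\sqrt n\,\delta^{1-d/4},\qquad\delta\leq2 .
\end{equation}
The boxes with a side shorter than $\delta^2$ satisfy
$\sum|B|^{1/2}\lesssim\delta$. By (\ref{loc1}), they contribute
$\lesssim\sqrt n\,\delta$. There are $\lesssim\log^d(4/\delta)$ other
boxes. Rescale each of them to a unit cube and apply
Appendix~\ref{cover} with
$\epsilon=\frac14\wedge\delta|B|^{-1/4}$. Altogether we obtain
$m\lesssim\delta^{-d/2}$ bodies $x_j+K_j\subset[0,1]^d$ with bounded
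overlap, and affine functions $L_j$, such that
\[
\sum_j\int_{x_j+K_j}(f_0-L_j)^2\lesssim\sum_B\delta^2|B|^{1/2}
\lesssim\delta^2 .
\]
The union of these other boxes can be partitioned into sets
$D_j\subset x_j+K_j/4$.

Put $v_j(f)=\sup_{x_j+K_j/2}|f-L_j|$. By (i) and the bounded overlap,
$\sum_j|K_j|v_j(f)^2\lesssim\delta^2$ whenever
$\|f-f_0\|\leq\delta$. Let $Z_j$ be the variable $Z_{D_j}$ for the
convex functions bounded by $1$ on $x_j+K_j/2$. Writing
$f-f_0=(f-L_j)-(f_0-L_j)$ on $D_j$, we bound the remaining part of
the sum in (\ref{cmod}) by
\[
\sum_j\big(v_j(f)+v_j(f_0)\big)Z_j
\lesssim\delta\Big(\sum_jZ_j^2/|K_j|\Big)^{1/2}.
\]
By (\ref{loc1}), the right side has $L_2$-norm
$\lesssim\delta\sqrt{nm}$. This proves (\ref{cmod}). $\Box$

\subsection{A Covering Adapted to a Convex Function}\label{cover}

Let $B$ be a unit cube, let $f_0$ be convex and bounded by $1$ on
$3B$, and let $0<\epsilon\leq1/4$. Then there are
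$\lesssim\epsilon^{-d/2}$ points $x_j$ and symmetric convex bodies
$K_j$ with the following properties. The sets $x_j+K_j/4$ cover $B$.
The sets $x_j+K_j$ lie in $2B$ and have bounded overlap. On each of
the latter, $f_0$ is within $\epsilon$ of an affine function.

{\it Proof:} The bodies below are a functional form of Macbeath
regions. They are selected as in the covering lemma for slowly
varying metrics \cite[Section 1.4]{h83}. Polarity has been used to
count Macbeath regions in \cite{aafm22}.

On $2B$, the function $f_0$ is Lipschitz with a constant depending
only on $d$. Extend it from $2B$ to a convex function on
$\mathbb R^d$ with the same constant, add $|x|^2$, and call the
result $\phi$. Define
\[
M(x)=\{y:\ \phi(x+y)+\phi(x-y)-2\phi(x)\leq\epsilon\}.
\]
This is a symmetric convex body inside the ball of radius $1/2$. Fix
a subgradient $p_x$ at $x$, and put
$\phi_x(y)=\phi(x+y)-\phi(x)-p_x\cdot y$. Then $\phi_x\geq0$
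everywhere and $\phi_x\leq\epsilon$ on $M(x)$. In the same way, for
$x\in B$, the function $f_0$ is within $\epsilon$ of a supporting
affine function on $x+M(x)\subset2B$.

If $y,z\in M(x)/2$, then
$\phi_x(y+z)+\phi_x(y-z)-2\phi_x(y)\leq2\epsilon$. By convexity in
$z$, this gives $M(x)/4\subset M(x+y)$. If $y\in M(x)/8$, then
$-y\in M(x+y)/2$, and we may exchange the roles of $x$ and $x+y$.
Hence
\begin{equation}\label{slow}
M(x)/4\subset M(x+y)\subset4M(x)\qquad\text{for }y\in M(x)/8 .
\end{equation}
Choose a maximal family of points $x_j\in B$ for which the sets
$S_j=x_j+M(x_j)/544$ are disjoint, and put $K_j=M(x_j)/8$. For
$x\in B$, the set $x+M(x)/544$ meets some $S_j$. Then
$M(x)\subset16M(x_j)$ by (\ref{slow}), so
$x\in x_j+17M(x_j)/544=x_j+K_j/4$. If $z\in x_j+K_j$, then
(\ref{slow}) gives $S_j\subset z+M(z)$ and $|M(z)|\lesssim|S_j|$.
This bounds the overlap. Again by (\ref{slow}), the number of points
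is $\lesssim\int_{2B}|M(x)|^{-1}dx$.

To bound this integral, consider the $\epsilon$-subdifferential
\[
D(x)=\{p:\ \phi(z)\geq\phi(x)+p\cdot(z-x)-\epsilon
\text{ for all }z\}.
\]
Its support function in the direction $y$ is
$p_x\cdot y+\inf_{t>0}(\phi_x(ty)+\epsilon)/t$; see
\cite[Section 23]{r70}. Let $y$ lie on the boundary of $M(x)$. The
ratio is at least $\epsilon\geq\phi_x(y)$ for $t\leq1$, and it is at
least $\phi_x(y)$ for $t\geq1$ by convexity. So the support function
of $D(x)-D(x)$ at $y$ is at least $\phi_x(y)+\phi_x(-y)=\epsilon$.
This means that $D(x)-D(x)\supset\epsilon M(x)^\circ$, where
$M(x)^\circ$ is the polar body. By John's theorem,
$|M(x)|^{-1}\lesssim\epsilon^{-d}|D(x)|$.

The set $\Gamma=\{(x,p):x\in2B,\ p\in D(x)\}$ has bounded diameter.
Any two of its points satisfy $(p-p')\cdot(x-x')\geq-2\epsilon$. If
moreover $x+p=x'+p'$, then $|x-x'|^2\leq2\epsilon$. Fubini's theorem
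in the coordinates $(x,x+p)$ now gives
$|\Gamma|\lesssim\epsilon^{d/2}$. Therefore
$\int_{2B}|M(x)|^{-1}dx\lesssim\epsilon^{-d}|\Gamma|
\lesssim\epsilon^{-d/2}$. $\Box$

\end{document}
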